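\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\claim}[1]{\medskip\noindent{\it Claim #1.}}
\newcommand{\pfclaim}{\smallskip\noindent{\it Proof of claim.}\ }
\newcommand{\done}{$_{\blacksquare}$\medskip}

\begin{document}

\title[Attractors in $3$--manifolds]{The shapes of attractors in $3$--manifolds and the entropy they force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the shapes of connected attractors of homeomorphisms of orientable $3$--manifolds. We then prove a dichotomy: such an attractor either has the shape of a compact polyhedron, and its inclusion in its basin is a shape equivalence, or it carries positive topological entropy. No smoothness is assumed, the entropy bound is explicit, and an algorithm decides which alternative holds. The dichotomy and the decidability both fail in dimension four.
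\end{abstract}

\maketitle

\section{Introduction}

For flows, the shape of an attractor is well understood. G\"unther and Segal \cite{GS} showed that an attractor of a flow on a manifold has the shape of a compact polyhedron, and that all these shapes occur. Homeomorphisms have more attractors, beginning with the dyadic solenoid, and three questions arise. Which shapes occur? When does an attractor have the shape of its basin? And what does a nonpolyhedral shape say about the dynamics?

Kato \cite{Ka} realized the inverse limit of any self-map of a compact polyhedron as an attractor in a Euclidean space of high dimension. In dimension three the realization problem has been studied for particular classes of sets, such as toroidal ones; see \cite{BS}. On the second question, our starting point is the following result of S\'anchez-Gabites \cite[Theorem 3]{SG}.

\begin{theorem}\label{SG}
The inclusion of an attractor of a homeomorphism of a manifold in its basin is a shape equivalence exactly when the attractor has polyhedral shape.
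\end{theorem}

For attractors in $\R^3$, the same paper turns this into a condition on an endomorphism of the fundamental group of a trapping region. It asks whether the condition can be checked effectively, and shows that it can when the group is free.

On the third question, Averna, Barge and S\'anchez-Gabites \cite{ABS} recently proved, in every dimension, that an attractor $K$ has positive entropy if $\check H^1(K;\Z)$ is not finitely generated. Montealegre Mac\'{\i}as and S\'anchez-Gabites \cite{MS} had obtained bounds, depending on the embedding, for toroidal attractors of $C^\infty$ diffeomorphisms. Many nonpolyhedral attractors escape both results, since they are not toroidal and have the cohomology of a polyhedron.

Here we answer the three questions for orientable $3$--manifolds. We (i) list the shapes of attractors (Theorem \ref{shapes}), (ii) show that a shape forces positive entropy if and only if it is not polyhedral (Theorem \ref{main}), and (iii) give a decision procedure for arbitrary trapping regions (Theorem \ref{algorithm}).

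Section \ref{sec:statements} contains the statements and Section \ref{sec:informal} the ideas. The geometric work is done in Section \ref{sec:geometry} and the algebraic work in Section \ref{sec:algebra}. They are combined in Sections \ref{sec:entropy} and \ref{sec:algorithm}. Section \ref{sec:four} gives the counterexamples in dimension four. The published results that we use are stated in the appendix and quoted as (A1) to (A6).

\section{Statement of results}\label{sec:statements}

Let $f$ be a homeomorphism of a manifold $M$. A compact set $P_0$ with $fP_0\subseteq\inte P_0$ is a \emph{trapping region}. It determines the \emph{attractor} $K=\bigcap_{n\ge0}f^nP_0$, whose \emph{basin} is the open set $A=\bigcup_{n\ge0}f^{-n}P_0$. Every compact subset of $A$ is carried into any given neighbourhood of $K$ by all large powers of $f$.

\medskip\noindent{\bf Notation.} Except in Section \ref{sec:four}, $M$ is an orientable $3$--manifold without boundary and $K$ is connected. (In general $K$ has finitely many components, each an attractor for a power of $f$ \cite[Section 4]{SG}.) We take $P_0$ to be a compact connected $3$--manifold, as we may by passing to a component of a small manifold neighbourhood of $fP_0$. A path in $P_0$ from a basepoint to its image makes $f$ induce an endomorphism $\Phi$ of $\pi_1(P_0)$. As in \cite{SG}, we say that $\Phi$ \emph{stabilizes} if $\operatorname{im}\Phi^n=\operatorname{im}\Phi^{n+1}$ for some $n$.

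\begin{definition}
A compact $3$--manifold $P$ is an \emph{extension} of a compact $3$--manifold $N\subseteq\inte P$ if it is a regular neighbourhood of $N\cup\Gamma$, where $\Gamma$ is a finite graph that meets $N$ only in vertices on $\partial N$.
\end{definition}

Equivalently, disjoint discs missing $N$ cut $P$ into a regular neighbourhood of $N$ and some balls. We allow $N$ to be disconnected. If $P$ is connected and $N\neq\emptyset$, we may take $\Gamma$ to consist of disjoint arcs with ends on $\partial N$. Then $P$ is $N$ with a collar and some $1$--handles attached.

\begin{theorem}\label{structure}
There are compact $3$--manifolds $\emptyset\ne N\subseteq P\subseteq A$, with $P$ connected and $P_0\subseteq P$, such that $P$ is an extension of $N$, and is also an extension of $f^mN$ whenever $f^mP\subseteq\inte P$.
\end{theorem}

Thus $f^m|_P$ differs from a homeomorphism of $P$ only in what it does to some $1$--handles. This suggests the following models. Let a compact, connected, oriented $3$--manifold $P$ be an extension of $N\neq\emptyset$ by disjoint arcs $\Gamma$, and also an extension of $N'$. Choose
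\begin{itemize}
\item an orientation preserving homeomorphism $\alpha:N\to N'$,
\item for each arc of $\Gamma$, any path in $P\setminus\inte N'$ joining the $\alpha$--images of its ends.
\end{itemize}
These data give a map $N\cup\Gamma\to P$, and hence a map $g:P\to P$ defined up to homotopy. We call $g$ a \emph{rethreading}.

\begin{theorem}\label{shapes}
A continuum has the shape of an attractor of a homeomorphism of some orientable $3$--manifold if, and only if, it has the shape of $\varprojlim(P,g)$ for a rethreading $g$.
\end{theorem}

The manifold constructed in the ``if'' part depends on $g$. We do not determine which rethreadings can be realized in $\R^3$ itself. The next theorem, by contrast, concerns each fixed $M$.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item[(a)] the inclusion $K\subseteq A$ is a shape equivalence;
\item[(b)] $K$ has the shape of a compact polyhedron;
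\item[(c)] $\pi_1(A)$ is finitely generated;
\item[(d)] $\Phi$ stabilizes;
\item[(e)] some homeomorphism of $M$ has an attractor with the shape of $K$ on which its topological entropy is zero.
\end{enumerate}
If they fail and $\pi_1(P_0)$ is generated by $r$ elements, then
\[h_{\rm top}(f|_K)\ge\frac1{4r}.\]
\end{theorem}

For $M=\R^3$ the equivalence of (a), (b) and (d) is \cite[Theorem 9]{SG}. The main new assertions are (e) and the inequality. The positivity of the entropy depends only on the shape of $K$, whereas the constant involves a trapping region. For one-dimensional shapes the constant also depends only on the shape.

\begin{corollary}\label{curves}
Suppose that $K$ has the shape of an inverse limit of wedges of at most $r$ circles, and does not have polyhedral shape. Then $h_{\rm top}(f|_K)\ge1/(4r)$.
\end{corollary}

\begin{example}
There is an attractor in $\R^3$ with the \v Cech cohomology of a point such that every attractor of the same shape, in any orientable $3$--manifold, has entropy at least $1/8$.
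\end{example}
\begin{proof}
We use the map $x\mapsto[x,y]$, $y\mapsto[x^2,y^2]$ of Case and Chamberlin \cite{CC}. Draw these two loops in a thickened disc with two holes, $P_0\subseteq\R^3$, and change crossings until their wedge is unknotted. A homeomorphism of $\R^3$ then takes $P_0$ onto a regular neighbourhood of the wedge. The endomorphism $\Phi$ is zero on homology, so the attractor is acyclic. It is injective because the two words do not commute. Hence it does not stabilize, and Corollary \ref{curves} applies.
\end{proof}

\begin{theorem}\label{algorithm}
There is an algorithm which, given a finite presentation of $\pi_1(P_0)$ and the images of the generators under $\Phi$, decides whether the conditions of Theorem \ref{main} hold.
\end{theorem}

\section{An informal guide to the proofs}\label{sec:informal}

Any finite family of closed surfaces in $A$ can be pushed into $P_0$ by the dynamics. Hence $A$ inherits Kneser--Haken finiteness from $P_0$, and contains a compact piece $N$ holding a largest family of essential surfaces. Compressing boundaries, in the manner of McMillan \cite{Mc}, shows that the rest of $A$ consists of $1$--handles. Uniqueness of prime decompositions then shows that $f^mN$ serves as well as $N$ inside a single $P$.

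For the entropy bound we must show that an injective, nonsurjective endomorphism $\varphi$ of a suitable free product makes words grow exponentially. For free groups the qualitative statement can be extracted from the expanding immersions of Mutanguha \cite{Mu}. We need other free factors as well, and a rate, and we obtain them by counting.

The images of the powers of $\varphi$ are represented by a tower of Stallings graphs. We count the ways of cutting each graph into pieces with one cycle each. Every such cut lifts to the next graph, and a weighted number of cuts is multiplied by a definite factor at each step. Weights are needed, as $x\mapsto x$, $y\mapsto yxy^{-1}$ shows: the cut at the edge $y$ has only one lift, but that lift leaves two cycles instead of one. Our count resembles Forman's determinant formula for spanning subgraphs with one cycle in each component \cite{Fo}.

\section{Proofs of Theorems \ref{structure} and \ref{shapes}}\label{sec:geometry}

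\noindent{\bf Notation.} All submanifolds are tame. Homeomorphisms preserve tameness, so piecewise linear arguments apply to them and to their images under $f$ \cite{Mo}. An \emph{incompressible surface} is closed, connected, orientable, $\pi_1$--injective and of positive genus. A \emph{system} is a family of disjoint, pairwise nonparallel incompressible surfaces.

\begin{proof}[Proof of Theorem \ref{structure}]
Consider families of disjoint, pairwise nonparallel spheres in $A$, none of which bounds a ball. A power of $f$ moves any such finite family into $P_0$, so by (A1) their sizes are bounded. Choose a largest one, $\Sigma$. Cut $A$ along $\Sigma$ and fill the new boundary spheres with balls, called \emph{caps}. The resulting manifold $\hat A$ has finitely many components. It is irreducible: a sphere missing the caps either bounds a ball in $A$ or is parallel to a member of $\Sigma$, and in both cases it bounds a ball in $\hat A$.

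A system in $\hat A$ can be moved off the caps. It is then a system in $A$, since a product region between two of its members is irreducible and so contains no sphere of $\Sigma$. By (A1) again, $\hat A$ has a system $\mathcal F$ of largest size, which we choose to miss the caps. Let $N_0$ be a thin regular neighbourhood of $\mathcal F$ together with all the compact components of the closure of its complement. Then $\partial N_0$ is incompressible and
\begin{equation}\label{noncompact}
\hat A\setminus\inte N_0\text{ has no compact component.}
\end{equation}

\claim{1} Let $Z$ be an irreducible manifold with $N_0\subseteq\inte Z$, in which $\mathcal F$ is a largest system. Every incompressible surface $F\subseteq\inte Z\setminus N_0$ cobounds, with a component of $\partial N_0$, a product whose interior misses $N_0$.

\pfclaim By maximality $F$ cobounds a product with some $F'\in\mathcal F$. Any other member of $\mathcal F$ in this product would be parallel to $F'$ by (A1), so there is none. As $F$ misses $N_0$, the product meets $N_0$ only in a collar of $F'$. Remove that collar. \done

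\claim{2} Every compact subset of $\hat A$ lies in the interior of an extension of $N_0$.

\pfclaim Take a compact manifold $R$ containing the given set and $N_0$ in its interior. Suppose a component of $\partial R$ is not $\pi_1$--injective. The loop theorem then gives a disc that meets $\partial R\cup\partial N_0$ exactly in its boundary, an essential curve. This curve lies on $\partial R$, so the disc misses $N_0$. Cut $R$ along the disc if the disc lies in $R$, and attach it as a $2$--handle otherwise. Each step lowers the sum of the squares of the genera of the boundary components. We therefore reach a manifold $R'\supseteq N_0$ bounded by spheres and incompressible surfaces.

At each stage an isotopy fixing $N_0$ carries $R$ into an extension of the current manifold. Indeed, when we cut a $1$--handle we add its core to the graph. When we enlarge the manifold we put the graph in general position and discard the part that has been swallowed.

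Each sphere of $\partial R'$ bounds a ball, which misses $N_0$. Each other component bounds a product as in Claim 1. Consider those balls and products that lie in one component $U$ of $\hat A\setminus\inte N_0$. Their frontiers in $U$ are connected and disjoint, and no two of them cover $U$, by \eqref{noncompact}. So any two are nested or disjoint. The rest of $U$ is connected, misses $\partial R'$ and is not relatively compact, so it misses $R'$.

Thus $R'$ lies in the disjoint union of a regular neighbourhood of $N_0$ and some balls. We enlarge $R'$ to this union, every extension of which is an extension of $N_0$. Reversing the isotopy proves the claim. \done

\claim{3} Every extension $X\subseteq\hat A$ of $N_0$ is irreducible, and its systems have at most $|\mathcal F|$ members.

\pfclaim Since $\partial N_0$ is incompressible, the components of $N_0$ are irreducible and $\pi_1$--injective in $\hat A$. Adding balls and $1$--handles preserves irreducibility. A system in $X$ can therefore be isotoped off the cutting discs and into $N_0$, and its members are incompressible in $\hat A$. A product in $\hat A$ between two of them would lie in $N_0$, by \eqref{noncompact}. So it is a system in $\hat A$. \done

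By Claim 2, choose an extension $X$ of $N_0$ whose interior contains the caps and the pieces of $P_0$. Adding $1$--handles, arrange that $X$ has exactly one component in each component of $\hat A$. Removing the caps and regluing gives a compact connected manifold $P\subseteq A$ that contains $P_0$.

Now suppose $f^mP\subseteq\inte P$. Cut $A$ and $P$ along $f^m\Sigma$ and cap off. Use $f^m$ to identify the manifold obtained from $A$ with $\hat A$. Then $f^mP$ becomes $X$, and $P$ becomes a compact manifold $X'\subseteq\hat A$ with $X\subseteq\inte X'$.

\claim{4} $X'$ is homeomorphic to $X$.

\pfclaim This is clear if $\Sigma=\emptyset$. Otherwise every component of $X'$ contains a cap, since $P$ is connected. So $X'$ also has exactly one component in each component of $\hat A$. Let $c$ be the number of components and put $d=|\Sigma|-c+1$. Then $P$ is the connected sum of the components of $X$ and $d$ copies of $S^1\times S^2$, and the same is true with $X'$ in place of $X$.

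A component of $X$ or $X'$ is $S^3$ exactly when it lies in an $S^3$ component of $\hat A$. Hence $X$ and $X'$ have the same number $q$ of other components. Those of $X$ are prime by Claim 3, so $P$ has $q+d$ prime summands. By (A2) the $q$ components of $X'$ are prime too, and are homeomorphic to those of $X$ in some order. \done

\claim{5} $X'$ is an extension of $N_0$.

\pfclaim By Claims 3 and 4, $X'$ is irreducible and $\mathcal F$ is a largest system in it. Cut $X'$ along disjoint discs missing $N_0$ until the boundary of the resulting manifold $R'$ is $\pi_1$--injective. The components of $R'$ are irreducible, so those with a boundary sphere are balls, and these miss $N_0$.

Any other component of $\partial R'$, pushed slightly inwards, is incompressible in $X'$. It bounds a product as in Claim 1. This product misses the cutting discs, because they reach $\partial X'$ and miss its boundary. Up to a collar it is therefore a component of $R'\setminus\inte N_0$. By \eqref{noncompact}, every component of $R'\setminus\inte N_0$ meets $\partial R'$. So $R'$ consists of a regular neighbourhood of $N_0$ and some balls. \done

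An extension of $N_0$ is also an extension of $N_0\cup B$, for any finite union $B$ of disjoint balls in its interior that miss $N_0$. This is evident for small balls at the free ends of new edges of the graph, and any $B$ is isotopic to such a family relative to $N_0$. Take for $B$ a slightly larger ball around each cap outside $N_0$, or a single ball if there are no caps and $N_0$ is empty. Removing the caps from $N_0\cup B$ and regluing gives $N$. Since $X$ and $X'$ are extensions of $N_0\cup B$, the manifold $P$ is an extension of both $N$ and $f^mN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shapes}]
For large even $m$, Theorem \ref{structure} says that $f^m|_P$ is a rethreading with $N'=f^mN$. Its inverse limit is $K$.

Conversely, let $g$ be a rethreading. By general position its paths may be taken to be disjoint arcs in $\inte P$ that meet $N'$ only at their ends. Thicken them to $1$--handles. As $\alpha$ preserves orientation, it extends over the handles, and we get an embedding $e:P\to\inte P$ homotopic to $g$. The direct limit of $P\xrightarrow{e}P\xrightarrow{e}\cdots$ is an orientable $3$--manifold without boundary. On it $e$ induces a homeomorphism with trapping region $P$. The attractor is homeomorphic to $\varprojlim(P,e)$, which has the shape of $\varprojlim(P,g)$.
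\end{proof}

\section{The algebra behind the entropy bound}\label{sec:algebra}

Let $G=V_1*\cdots*V_s*F$ be finitely generated, with $F$ free. It acts on the Bass--Serre tree $T$ of this decomposition, without inversions and with trivial edge stabilizers. A subgroup is \emph{elliptic} if it fixes a vertex.

For a finitely generated $L\le G$, let $S(L)$ be the quotient by $L$ of its minimal invariant subtree, which is a point if $L$ is elliptic. This is a finite graph of groups with fundamental group $L$. A vertex is \emph{marked} if its group is nontrivial. For a connected graph $C$ with marked vertices, let $\beta(C)$ be its first Betti number and put
\[\kappa(C)=\beta(C)+\#\{\text{marked vertices}\}.\]
Thus
\begin{equation}\label{euler}
\kappa(C)-1=\#\{\text{edges}\}-\#\{\text{unmarked vertices}\}.
\end{equation}
We write $\beta(L)$ and $\kappa(L)$ when $C=S(L)$. The next lemma is a standard consequence of Stallings' folding method \cite{St}.

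\begin{lemma}\label{fold}
Let $E_1,\dots,E_a$ be nontrivial finitely generated groups, and let $F_d$ be free of rank $d$. Suppose $\rho:E_1*\cdots*E_a*F_d\to G$ embeds each $E_i$ as an elliptic subgroup, and let $L=\operatorname{im}\rho$. Then $\beta(L)\le d$ and $\kappa(L)\le a+d$. If both are equalities, then $\rho$ is injective and the $\rho(E_i)$ are, up to conjugacy in $L$, the groups of the marked vertices of $S(L)$.
\end{lemma}
\begin{proof}
Represent $\rho$ by a map of finite graphs of groups that takes edges to edges. Fold edges for as long as possible, replacing each new vertex group by its image in $G$. We end with $S(L)$, possibly with unmarked trees attached. A fold of two edges with distinct far ends merges those ends. It preserves $\beta$, lowers $\kappa$ if both ends are marked, and otherwise changes neither the fundamental group nor the vertex groups. A fold of two edges with the same far end lowers $\beta$ by one and marks at most one new vertex. The assertions follow.
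\end{proof}

Call a group \emph{indecomposable} if it is finitely generated, nontrivial, not infinite cyclic and not a proper free product. For the rest of this section the $V_i$ are indecomposable. By Kurosh's theorem every indecomposable subgroup of $G$ is elliptic, so injective endomorphisms take elliptic subgroups to elliptic subgroups.

Given an injective endomorphism $\varphi$ of $G$, let $\mathcal L$ be the set of finitely generated subgroups $L$ such that $\varphi L\le L$ and $\varphi^aG\le L$ for some $a$. Put
\[\kappa_0=\min_{L\in\mathcal L}\kappa(L).\]
By Grushko's theorem, $\kappa_0\le\kappa(G)\le\operatorname{rank}G$. We write $|\cdot|$ for word length in $G$.

\begin{theorem}\label{growth}
Let $\varphi$ be injective and not surjective. Assume:
\begin{itemize}
\item[$(*)$] whenever $\psi$ is a positive power of $\varphi$ followed by an inner automorphism, and $V$ is a conjugate of some $V_i$ with $\psi V\le V$, we have $\psi V=V$.
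\end{itemize}
Then $\limsup_n\frac1n\log|\varphi^nx|\ge1/(4\kappa_0)$ for some $x\in G$.
\end{theorem}

The endomorphism $x_1\mapsto x_2\mapsto\cdots\mapsto x_r\mapsto x_1^2$ of $F_r$ has growth $(\log2)/r$. So the constant $1/4$ cannot be replaced by anything larger than $\log2$. We need one elementary lemma.

\begin{lemma}\label{poly}
Let $X_1,\dots,X_z$ be disjoint sets of variables. Let $D$ be a nonzero polynomial which, for each $i$, vanishes when all the variables in $X_i$ are set equal to $1$. Then $D$ has either exactly $2^z$ monomials or at least $\frac32\,2^z$.
\end{lemma}
\begin{proof}
This is clear for $z=0$. Otherwise write $D=\sum mD_m$, where the $m$ are distinct monomials in $X_z$ and the $D_m$ are nonzero polynomials in the other variables. Each $D_m$ satisfies the hypothesis for $z-1$, and $\sum D_m=0$. If there are three or more summands, $D$ has at least $3\cdot2^{z-1}$ monomials by induction. Otherwise there are two, which are opposite, and induction applies again.
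\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Choose $L\in\mathcal L$ with $\kappa(L)=\kappa_0$ and, subject to this, with $\beta=\beta(L)$ least. Put $L_n=\varphi^nL$ and $S_n=S(L_n)$. Each $L_n$ belongs to $\mathcal L$. By Lemma \ref{fold}, all the $S_n$ have the same $\kappa$ and $\beta$, and hence the same number of marked vertices. By the same lemma, $\varphi$ matches the vertex groups of $L_n$ with those of $L_{n+1}$. Also $L_{n+1}\ne L_n$. Otherwise $\varphi L=L$, so $\varphi^aG\le L\le\varphi^{a+1}G$, and $\varphi$ would be onto.

The inclusion $L_{n+1}\le L_n$ induces a map $p:S_{n+1}\to S_n$. It takes edges to edges and marked vertices to marked vertices, and it is locally injective above unmarked vertices. The group $H_1(S_n)=\Z^\beta$ of the underlying graph is the abelianization of $L_n$ modulo its elliptic elements. Hence
\[\delta=|\det(p_*:H_1(S_{n+1})\to H_1(S_n))|\]
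does not depend on $n$. We put $\delta=1$ if $\beta=0$.

Let $e_n$ be the number of edges of $S_n$. Fix a vertex $o\in T$ and let $x$ range over a finite generating set of $L$. The images of the segments $[o,\varphi^n(x)o]$ cover $S_n$, so $e_n=O(\max_x|\varphi^nx|)$. It suffices to bound $e_n$ from below.

If $\delta\ge2$, take a basis of $H_1(S_n)$ consisting of embedded cycles. Their images in $H_1(S_0)$ have coordinates $O(e_n)$, so $\delta^n=O(e_n^\beta)$. This gives the growth rate $(\log2)/\beta$, which is enough. \emph{From now on $\delta\le1$.}

\claim{1} If $p$ is bijective on marked vertices, it maps their groups isomorphically.

\pfclaim In this case $\varphi$, followed by the inclusion $L_{n+1}\le L_n$, induces a permutation of the marked vertices of $S_n$. Let $E=L_n\cap V$ be a nontrivial vertex group of $L_n$, where $V$ is a vertex stabilizer of $G$. Then $\psi E\le E$, where $\psi$ is some positive power of $\varphi$ followed by conjugation by an element of $L_n$. The elliptic group $\psi V$ meets $V$ nontrivially, so $\psi V\le V$, and $(*)$ gives $\psi V=V$. For large $j$, the group $V=\psi^jV\le\psi^jG$ is conjugate under $L_n$ into $L_{n+1}$. Hence $E=V$, and the marked vertex above it carries a conjugate of all of $V$. \done

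Put $k=\kappa_0-1$. A \emph{cut} of $S_n$ is a set $B$ of $k$ open edges such that every component of $S_n\setminus B$ has $\kappa=1$. Such a component is either a tree with one marked vertex or an unmarked graph with one cycle. Let $z(B)$ be the number of components of the second kind. Cuts exist, since from a connected graph with $\kappa\ge2$ we can always delete an edge without creating a component with $\kappa=0$.

Fix $n$, write $S=S_n$ and $S'=S_{n+1}$, and fix a cut $B$ of $S$. A \emph{lift} of $B$ is a cut $B'$ of $S'$ which $p$ maps bijectively onto $B$. Put
\[W=\sum_{B'\text{ a lift of }B}2^{z(B')}.\]

Form a bipartite multigraph as follows. On the left are the unmarked vertices of $S'$ and the elements of $B$. On the right are the edges of $S'$. Join a vertex $v$ to an edge $e$ once for each half of $e$ at $v$, and join $b\in B$ to each edge above $b$. By \eqref{euler} the two sides have equal size.

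A perfect matching selects one edge above each $b$, and assigns the other edges bijectively to unmarked endpoints. By \eqref{euler} the selected edges form a lift. Conversely, a marked tree admits one such assignment and an unmarked graph with one cycle admits two. So $W$ is the number of perfect matchings.

\claim{2} $W>0$.

\pfclaim Otherwise Hall's theorem gives a set $U$ of unmarked vertices and a set $J\subseteq B$ which together have fewer than $|U|+|J|$ neighbours. Delete $U$ and all these neighbours from $S'$. By \eqref{euler}, the sum of $\kappa-1$ over the remaining components exceeds $k-|J|$. The same is then true for the union $Y$ of those components with $\kappa\ge2$.

Let $Z$ be the union of the components of $S\setminus J$ that meet $p(Y)$. All components of $S\setminus J$ have $\kappa\ge1$, so the sum of $\kappa-1$ over $Z$ is at most $k-|J|$. Glue $Z$ to $S'$ by identifying each point of $Y$ with its image. The result is a connected graph of groups with $\kappa-1<k$, through which $p$ factors. By Lemma \ref{fold}, its fundamental group has an image $L'$ with $L_{n+1}\le L'\le L_n$ and $\kappa(L')<\kappa_0$. But $\varphi L'\le L_{n+1}\le L'$, so $L'\in\mathcal L$. This is a contradiction. \done

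\claim{3} Either $W\ge\frac32\,2^{z(B)}$, or $W=2^{z(B)}$ and $p$ is bijective on marked vertices.

\pfclaim Orient the edges of $S$ and $S'$ compatibly, and take a variable for each half-edge of $S'$. Form a square matrix with rows and columns indexed by the two sides of the bipartite graph. The entry $(v,e)$ is the sum of the variables of the halves of $e$ at $v$, with sign $+$ for the terminal half and $-$ for the initial one. The entry $(b,e)$ is $1$ if $p(e)=b$ and $0$ otherwise. Distinct perfect matchings use distinct sets of half-edges, so the determinant $D$ has exactly $W$ monomials.

Let $C$ be a component of $S\setminus B$ with no marked vertex above it. There are vertices above $C$, because either $C=S$ or $C$ contains an end of an edge of $B$, and $B$ has a lift. Set all the variables at these vertices equal to $1$ and add up their rows. The entry of the sum in column $e$ depends only on $p(e)$, and vanishes unless $p(e)\in B$. So the sum is a combination of the rows indexed by $B$, and $D$ becomes zero.

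There are $z(B)+u$ such components, where $u$ is the number of marked vertices of $S$ with no marked preimage. They involve disjoint sets of variables. By Claim 2 and Lemma \ref{poly}, if $W<\frac32\,2^{z(B)}$ then $u=0$ and $W=2^{z(B)}$. Since $S$ and $S'$ have equally many marked vertices, the claim follows. \done

\claim{4} If $W=2^{z(B)}$, then $B$ has at least two lifts.

\pfclaim Suppose $B'$ is the only lift, and write $b'$ for its edge above $b$. Then $z(B')=z(B)$, so $S'\setminus B'$ and $S\setminus B$ have equally many components.

For a subgraph $Y$ of $S'$, let $\nu(Y)$ be the sum of $\max(\kappa-1,0)$ over its components. The \emph{core} of a component with $\kappa\ge1$ is what remains after repeatedly removing unmarked leaves. Call an edge \emph{active} in $Y$ if deleting it lowers $\nu(Y)$. The active edges are exactly those in the cores of components with $\kappa\ge2$.

In the submatrix of Claim 3 formed by the vertex rows, the columns of the edges of $Y$ have nullity $\nu(Y)$. The dual of this column matroid is a linear matroid on the edges of $S'$. Its rank function is $J\mapsto k-\nu(S'\setminus J)$, and its bases are the cuts.

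We first order $B$ as $b_1,\dots,b_k$ so that
\begin{equation}\label{order}
b_j'\text{ is the only edge above }b_j\text{ that is active in }Y'_{j-1},
\end{equation}
where $Y'_j=S'\setminus\{b_1',\dots,b_j'\}$. Suppose $b_1,\dots,b_{j-1}$ have been chosen and no choice of $b_j$ is possible. Each remaining $b'$ is active, so above each remaining $b$ there is another active edge $e_b$. It is not spanned by $b'_1,\dots,b'_{j-1}$. Its expression in the basis $B'$ therefore involves $c'$ for some remaining $c\in B$. Draw an arrow $b\to c$ whenever this happens, and take a shortest directed cycle, possibly a loop. The matrix of coefficients indexed by this cycle has one nonzero entry in each row and column. Replacing $b'$ by $e_b$ along the cycle thus gives another basis. This is a second lift, which is impossible. So the ordering exists.

Put $Y_j=S\setminus\{b_1,\dots,b_j\}$. Let $C$ be the component of $Y_{j-1}$ containing $b_j$, and let $C'$ be the core of the component of $Y'_{j-1}$ containing $b_j'$. Deleting edges creates no new active edges. So \eqref{order} gives $p(C')\subseteq C$ and $p(C'\setminus b'_j)\subseteq C\setminus b_j$. In particular, if $b_j$ separates $C$ then $b_j'$ separates $C'$. The final numbers of components agree, so the converse also holds at every step. By induction on $j$, the components of $Y_j'$ correspond bijectively to those of $Y_j$, and $p$ maps each core into the corresponding component.

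For $j=k$ the cores are marked vertices and circles. The marked vertices correspond bijectively, with isomorphic groups, by Claims 3 and 1. Each circle therefore goes to an unmarked component. It is immersed there, so it covers the cycle of that component with some degree $d_i\ge1$.

Now put back the edges in reverse order. Each step attaches one edge upstairs and its image downstairs, to corresponding components. The exact homology sequences of these attachments give $\delta=\prod d_i$. As $\delta\le1$, every $d_i$ is $1$. Then van Kampen's theorem, applied at each step, shows that $p$ is an isomorphism on fundamental groups of graphs of groups. This contradicts $L_{n+1}\neq L_n$. \done

Let $\sigma=\log2/\log3$ and $\mu=(3/2)^\sigma=2^{1-\sigma}$, so that $\log\mu=0.255\ldots>1/4$. Give a cut $B$ the weight $2^{\sigma z(B)}$. If $W\ge\frac32\,2^{z(B)}$, its lifts have total weight at least $W^\sigma\ge\mu\,2^{\sigma z(B)}$. Otherwise Claims 3 and 4 give $W=2^{z(B)}$ and $z(B')\le z(B)-1$ for every lift. The total weight of the lifts is then at least
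\[W\cdot2^{-(1-\sigma)(z(B)-1)}=\mu\,2^{\sigma z(B)}.\]
Distinct cuts have distinct lifts, so the cuts of $S_n$ have total weight at least $\mu^n$. There are at most $e_n^k$ of them, each of weight at most $2^{k+1}$. Hence $k\ge1$, and $e_n$ has exponential growth rate at least $(\log\mu)/k>1/(4\kappa_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:entropy}

\noindent{\bf Notation.} Let $Q=\pi_1(A)$, and let $\theta$ be its automorphism induced by $f$ and the path used to define $\Phi$. Let $G\le Q$ be the image of $\pi_1(P_0)$ and put $\varphi=\theta|_G$. Since $K$ attracts compact subsets of $A$, we have
\[\theta G\le G,\qquad Q=\bigcup_{n\ge0}\theta^{-n}G,\]
and each element of the kernel of $\pi_1(P_0)\to Q$ is killed by a power of $\Phi$.

Take $N$ and $P$ from Theorem \ref{structure}, and $m$ with $f^mP\subseteq\inte P$. Then $A$ is the increasing union of the manifolds $P_j=f^{-jm}P$, $j\ge1$, and each of them is an extension of $N$. So $\pi_1(P_j)$ is the free product of a free group and the groups of the components $N_1,\dots,N_t$ of $N$.

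We shall repeatedly \emph{lift} a finitely generated subgroup $V\le Q$ to some $\pi_1(P_j)$. This is possible because $V$ is finitely presented, by (A3), and $Q=\varinjlim\pi_1(P_j)$. The lift is injective. Two lifts of the same finitely generated group agree after increasing $j$.

\begin{lemma}\label{star}
The endomorphism $\varphi$ satisfies condition $(*)$ of Theorem \ref{growth}.
\end{lemma}
\begin{proof}
We first show that every indecomposable subgroup of $Q$ lies in a maximal one. By lifting and Kurosh's theorem, it is conjugate into an indecomposable free factor $W$ of some $\pi_1(N_i)$. Suppose $W\le V'\le Q$ with $V'$ indecomposable, and lift $V'$ compatibly with the given copy of $W$. The lift lies in an indecomposable free factor of $\pi_1(P_j)$. This factor meets $W$ nontrivially and so equals $W$. Thus $V'=W$, and $W$ is maximal.

Now let $V$ and $\psi$ be as in $(*)$, and let $W\ge V$ be a maximal indecomposable subgroup of $Q$. The map $\psi$ extends to an automorphism of $Q$, and $\psi^nW\le G$ for large $n$. The group $\psi^nW$ is elliptic in $G$ and contains $\psi^nV\le V$. So $\psi^nW\le V\le W$. As $\psi^nW$ is maximal, $V=W$. Then $\psi V$ is maximal too, and $\psi V=V$.
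\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(c) $\Leftrightarrow$ (d). Condition (c) is equivalent to $\theta G=G$. If $\Phi$ stabilizes, then $\theta^nG=\theta^{n+1}G$ for some $n$, so $\theta G=G$. Conversely, suppose $\theta G=G$. Each generator $x$ of $\pi_1(P_0)$ agrees in $Q$ with some $\Phi y$. Then $\Phi^nx=\Phi^{n+1}y$ for large $n$, so $\Phi$ stabilizes.

(a) $\Rightarrow$ (c). Compose a shape inverse $A\to K$ with $K\subseteq P_0$. Since $P_0$ and $A$ are ANRs, this gives a map $A\to P_0$ which is homotopic in $A$ to the identity. So $G=Q$.

(c) $\Rightarrow$ (b), (e). Lift $Q$ to $\pi_1(P_j)$, compatibly with the groups $\pi_1(N_i)$. This makes $Q$ a subgroup that contains them, with a retraction $\rho:\pi_1(P_j)\to Q$. Suppose $gxg^{-1}\in Q$ with $1\ne x\in\pi_1(N_i)$. Applying $\rho$ shows that $\rho(g)^{-1}g$ commutes with $x$, so $g\in Q\,\pi_1(N_i)$. By Kurosh's theorem, $Q$ is therefore the free product of a free group and one $Q$--conjugate of each $\pi_1(N_i)$.

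Hence we can attach a finite graph to $N$ to obtain a polyhedron $Y$, with a map $y:Y\to A$ that extends the inclusion of $N$ and is an isomorphism on $\pi_1$. The pairs $(Y,N)$ and $(A,N)$ have no homology in degrees $\ge2$ with any local coefficients. For $(A,N)$ this follows by passing to the limit over the $P_j$. So $y$ is an isomorphism on $H_q(\,\cdot\,;\Z Q)$ for $q\ge2$, and it is a homotopy equivalence by Whitehead's theorem.

Let $u$ be a homotopy inverse of $y$, and choose $U=f^{-a}P_0$ containing $y(Y)$. For large $n$ the homotopy $yu\simeq{\rm id}$ keeps $U$ inside $f^{-n}U$. Then $f^n:U\to U$ is homotopic to $(f^ny)\circ u|_U$. The opposite composite $uf^ny:Y\to Y$ is a homotopy equivalence. So $K=\varprojlim(U,f^n)$ has the shape of $Y$, which is (b).

The polyhedron $Y$ is homotopy equivalent to a wedge of the $N_i$ and some circles. It is thus homotopy equivalent to a suitable connected extension of $N$ in $M$. That extension is an attractor for a homeomorphism of $M$ which fixes it pointwise and pushes an outer collar towards it. This proves (e).

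(b) $\Rightarrow$ (a) is Theorem \ref{SG}.

Suppose now that (c) fails. Then $\varphi$ is injective and not surjective, and $G$ has rank at most $r$. Word lengths do not increase under the projection $\pi_1(P_0)\to G$. The nonwandering set of $f|_{P_0}$ lies in $K$. Hence Lemma \ref{star}, Theorem \ref{growth} and (A4) give
\begin{equation}\label{bound}
h_{\rm top}(f|_K)=h_{\rm top}(f|_{P_0})\ge\frac1{4\kappa_0}\ge\frac1{4r}.
\end{equation}
Finally, this shows that the zero entropy attractor in (e) satisfies (c), and hence (b). As (b) depends only on the shape, (e) $\Rightarrow$ (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
By hypothesis some $f^j:P_0\to P_0$ factors up to homotopy through a wedge of at most $r$ circles. So $\Phi^j$ factors through a free group of rank at most $r$. It follows that $Q$ is a direct limit of free groups. Its finitely presented subgroup $G$ lifts to one of them, so $G$ is free and $\kappa$ is the rank. It also follows that $\varphi^jG\le J\le G$ for some $J$ of rank at most $r$.

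Take $L_n$ as in the proof of Theorem \ref{growth}, with $\varphi^aG\le L_0$. Then $L_{a+j}\le\varphi^aJ\le L_0$. By the minimality of $\kappa_0$, no subgroup between $L_{n+1}$ and $L_n$ has rank less than $\kappa_0$. So (A5) shows that the ranks of the groups $\varphi^aJ\cap L_n$ do not increase with $n$. Comparing $n=a+j$ with $n=0$ gives $\kappa_0\le r$, and the first inequality in \eqref{bound} finishes the proof.
\end{proof}

\section{Deciding the alternative}\label{sec:algorithm}

\begin{proof}[Proof of Theorem \ref{algorithm}]
Search for an integer $m\ge1$, a group $G'=W_1*\cdots*W_s*F_d$ in which each $W_i$ is the fundamental group of a triangulated compact orientable $3$--manifold, and homomorphisms
\[u:\pi_1(P_0)\to G',\qquad v:G'\to\pi_1(P_0)\]
such that $vu=\Phi^m$ and $\psi=uv$ maps each $W_i$ isomorphically onto a conjugate of some $W_j$. We include the conjugators and the inverse isomorphisms in the data. The requirements are then finitely many identities in finitely presented groups, so an exhaustive search finds such data if they exist.

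They do exist. Take $P$ as in Theorem \ref{structure} and $m$ with $f^mP\subseteq\inte P_0$. Let $G'=\pi_1(P)$, and let $u$ and $v$ be induced by the inclusion and by $f^m$. Let the $W_i$ be the indecomposable free factors of $G'$. They are compact $3$--manifold groups by (A3). Up to conjugacy they are the indecomposable factors of the groups of the components of $N$, and equally those of $f^mN$. So $\psi$ has the required property.

Since $vu=\Phi^m$ and $uv=\psi$, the map $\Phi$ stabilizes exactly when $\psi$ does. Put $L_n=\psi^nG'$, and apply Lemma \ref{fold} to the maps $\psi:L_n\to L_{n+1}$, using the decomposition found by the search. Neither $\kappa(L_n)$ nor $\beta(L_n)$ increases, and their sum is initially at most $\ell=s+2d$. For some $n\le\ell$ both are therefore unchanged from $n$ to $n+1$. Then $\psi$ is injective on $L_n$, and hence on $L_\ell$.

Consequently $\psi$ stabilizes if and only if $L_\ell=L_{\ell+1}$. Taking connected sums shows that $G'$ is a compact $3$--manifold group. So by (A6) we can test whether the generators of $L_\ell$ lie in $L_{\ell+1}$.
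\end{proof}

\section{Attractors in dimension four}\label{sec:four}

\begin{example}
A homeomorphism of $S^4$ can have an attractor with zero entropy and nonpolyhedral shape.
\end{example}
\begin{proof}
Let $g$ be a homeomorphism of $S^3$ with a trapping solid torus $V$ whose attractor is the dyadic solenoid $\Lambda$. Let $\tau:S^3\to[0,1]$ be continuous, equal to $1$ on $\Lambda$ and to $0$ outside $V$. The formula
\[f(x,t)=\bigl(gx,\ \tau(x)(t+1)+2(1-\tau(x))t\bigr)\]
defines a homeomorphism of $S^4=(S^3\times\R)\cup\{\pm\infty\}$. It has the trapping region $U=(V\times\R)\cup\{|t|\ge1\}\cup\{\pm\infty\}$. If $x\notin\Lambda$, the backward orbit of $x$ is eventually outside $V$. From then on $t$ is halved at each backward step, so the orbit of $(x,t)$ leaves $U$. The attractor is therefore the suspension $K$ of $\Lambda$. Its only nonwandering points are $\pm\infty$, so its entropy is zero. But $\check H^2(K;\Z)=\Z[1/2]$ is not finitely generated.
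\end{proof}

\begin{example}
For attractors in $4$--manifolds, no algorithm decides whether the inclusion in the basin is a shape equivalence.
\end{example}
\begin{proof}
Let $\Pi$ be a finitely presented group with unsolvable word problem. Build an orientable $4$--manifold $N$ with $\pi_1(N)=\Pi$ from handles of index at most $2$, so that $\pi_1(\partial N)\to\Pi$ is onto. Add a $1$--handle to get $P$, with $\pi_1(P)=\Pi*\langle t\rangle$. Given a word $w$ in the generators of $\Pi$, rethread this handle along $twtw^{-1}t^{-1}$. As in the proof of Theorem \ref{shapes}, this produces an attractor with trapping region $P$.

If $w=1$ in $\Pi$, the embedding of $P$ is homotopic to the identity, and Theorem \ref{SG} gives a shape equivalence. If $w\ne1$, normal forms in the free product show that the induced endomorphism is injective and misses $t$. The fundamental group of the basin is then not finitely generated. The implication (a) $\Rightarrow$ (c) of Theorem \ref{main} holds in every dimension, so the inclusion is not a shape equivalence.
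\end{proof}

\section{Appendix: some background results}

For shape theory we refer to \cite{MaS}. Besides Theorem \ref{SG} and textbook material, we have used the following.

\smallskip\noindent{\bf (A1)} \emph{Kneser--Haken finiteness} \cite[Chapter III]{Ja}. In a compact orientable $3$--manifold there is a bound on the size of a family of disjoint, pairwise nonparallel closed surfaces, each of which is incompressible or is a sphere not bounding a ball. Also, a closed incompressible surface in $F\times[0,1]$, with $F$ a closed orientable surface, is parallel to $F\times\{0\}$ \cite[Section 3]{Wa}.

\smallskip\noindent{\bf (A2)} \emph{Kneser--Milnor} \cite[Theorem 1.5]{Ha}. A compact connected orientable $3$--manifold is a connected sum of prime manifolds, uniquely up to order and $S^3$ summands. Boundary is allowed, and the ball counts as a prime.

\smallskip\noindent{\bf (A3)} \emph{Scott} \cite{Sc}. A finitely generated subgroup of the fundamental group of an orientable $3$--manifold is the fundamental group of a compact orientable $3$--manifold. In particular it is finitely presented.

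\smallskip\noindent{\bf (A4)} \emph{Bowen} \cite{Bo}. If a continuous self-map $g$ of a compact connected manifold induces $\Phi$ on $\pi_1$, then $h_{\rm top}(g)\ge\limsup_n\frac1n\log|\Phi^nx|$ for every $x\in\pi_1$.

\smallskip\noindent{\bf (A5)} \emph{Jaikin-Zapirain} \cite{JZ}. Let $L'\le L$ be finitely generated free groups such that every subgroup between them has rank at least $\operatorname{rank}L'$. Then $\operatorname{rank}(J\cap L')\le\operatorname{rank}J$ for every finitely generated $J\le L$. This is needed only for Corollary \ref{curves}.

\smallskip\noindent{\bf (A6)} \emph{Friedl--Wilton} \cite[Theorem 1]{FW}. There is an algorithm which, given a finite presentation of a compact $3$--manifold group and words $w_1,\dots,w_k,z$, decides whether $z$ lies in the subgroup generated by the $w_i$.

\end{document}
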